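# Who can reach together: computing the winning regions of population games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a population game, an unknown number of players repeat a stage game whose payoffs are given by a finite automaton. Bertrand, Bouyer, Lapointe and Mascle proved that, for reachability payoffs, it is PSPACE-complete to decide whether one strategy wins for every population size. They asked whether one can compute the *winning region*, the family of all sets of sizes on which one strategy wins, and showed that it need not be ω-regular. We prove that it is accepted by an automaton with bounded counters (an ωB-automaton), which can be produced in polynomial space. This holds for arbitrary absorbing and mean payoffs. We then show that winning regions remain effectively ωB-regular in all parameterized concurrent games with ω-regular objectives. Finally, up to a block code, every ωB-regular language is such a region.

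## 1 Introduction

**Games with arbitrarily many players.** Parameterized concurrent games [3] model agents who act simultaneously without knowing how many they are. A joint move is an infinite word, and only its first $N$ letters matter when $N$ agents are present. One may ask whether a single agent can win against the others [3, 5], or whether all agents can win as a coalition, a question solved for safety objectives in [4].

**Repeated games for populations.** Bertrand, Bouyer, Lapointe and Mascle [1, 2] studied coalitions that repeat one stage game. Their problem ReachTogether, called WinPop in [2], asks for a strategy that reaches a target whatever the population size. They proved it PSPACE-complete, using a finite semigroup of *frontiers*.

A negative answer does not say what assumption on the size would allow the population to win. Sizes cannot be examined separately, since a move that helps one size can be fatal to another. The relevant object is the family of all *sets* of sizes that admit a common winning strategy. The conclusion of [1] asks whether its construction and algorithm extend to this winning region, and gives a game whose region is not ω-regular.

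**Automata with bounds.** That example involves a boundedness condition. Bojańczyk and Colcombet [6] introduced ωB-automata to express such conditions. The algebraic method behind them, stabilisation of idempotents, comes from the study of distance automata [12, 14] and was developed into the theory of regular cost functions [7]. It has also been applied to flow problems arising in population control [8, 10].

**Contributions.** We show that boundedness is exactly what ω-regularity lacks here. Our first result answers the question of [1]. It also removes the restriction to reachability payoffs.

> **Theorem 1.** Given a population game with $n$ states, arbitrary rational payoffs and a threshold, one can output in polynomial space an ωB-automaton that accepts its winning region. It has $2^{O(n^6\log n)}$ states and $O(n^3)$ counters, and some games require $2^{\Omega(n)}$ states. Deciding whether the winning region meets the language of a given Büchi automaton or ωB-automaton is PSPACE-complete.

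The main theorem of [1] is the case of reachability payoffs and the one-word language $\{0^\omega\}$. We use its lower bound, while our upper bound is self-contained. Our second result identifies the winning regions of arbitrary arenas.

> **Theorem 2.**
> 1. In every parameterized concurrent game with an ω-regular objective, the winning region of each vertex is effectively ωB-regular.
> 2. For every ωB-regular $L\subseteq A^\omega$, one can construct an injective morphism $h:A\to\{0,1\}^d$ and a deterministic four-vertex reachability game, with winning region $W$, such that $x\in L\iff 0\,h(x)\in W$ for all $x\in A^\omega$.

> **Corollary 3.** For the games of both theorems, one can decide whether some, and whether all, sets of sizes in a given ωB-regular family are winning. One can also decide whether the region of one game is included in that of another, and whether a region is ω-regular.

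Frontiers, and the idea of gluing strategies along orders of first appearance, are taken from [1]. Cutting a strategy at a repeated vertex is used for safety games in [4]. Decompositions of polynomial height appear in [10], for a different problem. The new ingredients are the backbone characterisation (Proposition 11), the certificates of polynomial depth (Lemma 14), and a closure property of ωB-regular relations (Theorem 17).

## 2 Population games and their winning regions

### 2.1 Notations

We write $w[i]$ for the $i$-th letter of a word $w$, $w[:i]$ for its prefix of length $i$, and $w[i:]$ for its suffix starting at position $i$. *Cut* $i$ lies between positions $i$ and $i+1$. The *reduction* $\langle x\rangle$ of a sequence $x$ keeps only the first occurrence of each element. As in [1], a set $K\subseteq\mathbb N_{>0}$ is identified with its *wins word*, which has a $0$ exactly at the positions in $K$.

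A *counter automaton* is a nondeterministic finite automaton whose transitions apply to each counter one of the actions $\varepsilon$ (nothing), $\mathsf i$ (increment) or $\mathsf r$ (reset). The *value* of a run is the supremum of the numbers of increments of a counter with no reset of that counter in between. On finite words, acceptance is by final states.

In an *ωB-automaton*, an infinite run is accepting if it starts in an initial state, has finite value, and resets every counter infinitely often. Languages of such automata are *ωB-regular*. A Büchi condition is a counter that is never incremented. We may also use counters that are only required to be bounded. If such a counter is reset finitely often, the automaton guesses a moment after its last increment and resets it from then on, at the cost of one bit.

**Fact 4** (Bojańczyk and Colcombet [6]). *The ωB-regular languages and the dual class of ωS-regular languages are effectively closed under union, intersection and projection. Complementation effectively exchanges the two classes. Emptiness of the intersection of an ωB-regular and an ωS-regular language is decidable.*

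Hence ωB-regular relations between sets of integers are effectively closed under $\wedge$, $\vee$, $\exists$ and $\forall$, and their inclusion is decidable.

**Fact 5** (Simon [13]). *Given a morphism to a finite semigroup $S$, every nonempty word has a factorisation tree of height at most $9|S|$ with the following property. The leaves are the letters, and every inner node has either two children, or at least three children that all have the same idempotent image.*

### 2.2 Description of the setting

A *population game* is a deterministic finite automaton with a set $Q$ of $n\ge2$ states and an initial state $q_{\rm init}$, together with a rational threshold $\nu\in[-1,1]$. Each transition carries a rational payoff in $[-1,1]$ and may be declared *absorbing*. A *move* is an infinite path from $q_{\rm init}$, and a *strategy* is an infinite sequence of moves.

For the size $N$, a strategy produces the sequence of the $N$-th transitions of its moves. If one of them is absorbing, the outcome is the payoff of the first such transition. Otherwise it is the limit superior of the average payoffs. The strategy *wins for $N$* if the outcome is at least $\nu$.

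The *winning region* $W$ is the family of sets $K$ such that a single strategy wins for all $N\in K$. ReachTogether asks whether $0^\omega\in W$, for $\nu=1$ and three kinds of transitions: ✓ (absorbing, payoff $1$), ✗ (absorbing, payoff $-1$) and − (non-absorbing, payoff $0$).

## 3 Playing for a set of sizes

### 3.1 An example and a first lower bound

We describe games by the label sequences of their moves.

**Example 6** (after [1]). Allow the move ✓✗✗⋯, and all moves that begin with − and in which each ✓ is immediately followed by ✗. Consider the wins word $0\,1\,0^{n_1}1\,0^{n_2}1\cdots$. Size $1$ can only be won after all other sizes. Without losing, a move can win the last remaining size of every block of zeros, and no other. So the word is winning if and only if $(n_i)$ is bounded.

**Proposition 7.** *For every $p$, there is a reachability game with $O(p)$ states such that every ωB-automaton for its winning region has at least $2^p$ states.*

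*Proof.* Allow the moves that contain one ✓ and one ✗, at distance $p$ and in either order, as well as the move containing only −. For $u,v\in\{0,1\}^p$, the word $uv0^\omega$ is winning exactly when it has a $1$ in each residue class modulo $p$, that is, when $u\vee v=1^p$.

Fix an accepting run on each word $u\bar u0^\omega$, where $\bar u$ is the bitwise complement. Suppose the runs for $u$ and $v$ are in the same state at cut $p$. Then $u\bar v0^\omega$ and $v\bar u0^\omega$ are both accepted, so $u=v$. ∎

### 3.2 Parameterized concurrent games

An *arena* [3, 4] has a finite set $V$ of vertices, a finite alphabet $\Sigma$, and regular languages $\Delta(v,v')\subseteq\Sigma^+$ such that $\bigcup_{v'}\Delta(v,v')=\Sigma^+$ for each $v$. It is *deterministic* if these unions are disjoint.

A strategy is a map $\sigma:V^+\to\Sigma^\omega$. A finite history or infinite play $v_0v_1\cdots$ is *$N$-consistent* with $\sigma$ if $\sigma(v_0\cdots v_j)[:N]\in\Delta(v_j,v_{j+1})$ at every step. The strategy *wins for $N$ from $v$* if all $N$-consistent plays from $v$ satisfy the objective. The winning region $W_v$ is the family of sets $K$ such that one strategy wins from $v$ for all $N\in K$.

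By taking a product with a deterministic parity automaton, we may assume that vertices have priorities $\mathrm{pr}(v)$, and that a play is winning when the largest priority seen infinitely often is even. Reachability population games are the special case with one looping vertex, a target and a sink [1].

## 4 Computing for which sizes populations win

We first reduce the winning region to the question of whether a prescribed pattern can be played in finitely many moves. We then build a small counter automaton for that question.

### 4.1 Schedules: an alternative view on strategies

**Definition 8.** A *column* is a nonempty sequence of distinct transitions. Its *left side* is the reduction of the sequence of their sources, and its *right side* is that of their targets. A *schedule* is a nonempty finite or infinite word of columns in which each right side equals the next left side.

A *realisation* of a schedule $\beta$ is a finite sequence of paths $\pi_1,\dots,\pi_k$ of length $|\beta|$, called *rows*, such that $\langle\pi_1[i],\dots,\pi_k[i]\rangle=\beta[i]$ for all $i$. The *width* of $\beta$ is the least such $k$, or $\infty$ if there is none.

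For finite $\beta$, the *frontier* of a realisation is the reduction of the sequence of pairs (first state, last state) of its rows. Let $\mathrm{Fr}(\beta)$ be the set of these frontiers. It is empty for words that are not schedules. For lists $\chi,\chi'\in Q^p$, put
$$\chi\|\chi'=\big\langle(\chi[1],\chi'[1]),\dots,(\chi[p],\chi'[p])\big\rangle .$$
We say that $\beta$ *connects* $\chi$ to $\chi'$ if $\chi\|\chi'\in\mathrm{Fr}(\beta)$. It does so *with $k$ rows* if some realisation with at most $k$ rows has this frontier.

**Lemma 9 (Gluing).**
1. *Let $\chi_0,\dots,\chi_\ell\in Q^p$. If each $\beta_i$ connects $\chi_{i-1}$ to $\chi_i$ with $k$ rows, then $\beta_1\cdots\beta_\ell$ connects $\chi_0$ to $\chi_\ell$ with $kp^2$ rows.*
2. *If $\beta\beta'$ is a schedule, $\beta$ is finite, and $\beta,\beta'$ have width at most $k$, then $\beta\beta'$ has width at most $kn^2$. In particular, finite schedules have finite width.*

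*Proof.* Let $x$ be a sequence of length at most $k$ with the same reduction as $a_1\cdots a_p$. It embeds as a subsequence in
$$U=a_1^k\,(a_1a_2)^k\cdots(a_1\cdots a_p)^k ,$$
with first occurrences sent to first occurrences. Indeed, suppose a letter first occurs in $U$ within the first copy of $a_1\cdots a_j$. The at most $k-1$ letters that follow its first occurrence in $x$, before the next new letter, fit in the remaining copies. So $U$ is obtained from $x$ by inserting repetitions of earlier letters. Inserting a repetition of an earlier row into a realisation changes neither its schedule nor its frontier.

For item 1, apply this to the endpoint pairs of the rows of $\beta_i$, with $a_j=(\chi_{i-1}[j],\chi_i[j])$. Every $\beta_i$ gets a realisation indexed by the same word $1^k(12)^k\cdots(1\cdots p)^k$, in which a row of index $j$ goes from $\chi_{i-1}[j]$ to $\chi_i[j]$. Concatenate these realisations row by row.

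For item 2, apply the same padding to the last states of the rows of $\beta$ and to the first states of the rows of $\beta'$. ∎

It follows that $h\in\mathrm{Fr}(\beta\beta')$ if and only if there are lists $\chi,\chi',\chi''$ of a common length at most $n^3$ with
$$h=\chi\|\chi'',\qquad \chi\|\chi'\in\mathrm{Fr}(\beta),\qquad \chi'\|\chi''\in\mathrm{Fr}(\beta').\tag{1}$$
This is the frontier product of [1]. In particular, $\mathrm{Fr}$ is a morphism onto a finite semigroup.

**Lemma 10.** *For every $k$ there is $k'$ such that, if a finite schedule has width at most $k$, each of its frontiers is obtained with at most $k'$ rows.*

*Proof.* We use induction on the height in a tree given by Fact 5 for $\mathrm{Fr}$. All factors have width at most $k$, and a single column has only one frontier. Consider a node with children $\beta_1,\dots,\beta_\ell$, and a frontier $f$ of that node.

Suppose $\ell\le n^k+1$. Take a realisation with frontier $f$, record for each row its states at the $\ell+1$ delimiting cuts, and reduce this sequence of tuples. This gives lists $\chi_0,\dots,\chi_\ell$ of length at most $n^{\ell+1}$ to which Lemma 9 applies.

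Otherwise, the node and its children have the same idempotent image $E$. In a realisation with $k$ rows, two delimiting cuts carry the same vector of states $\chi\in Q^k$. Thus $\chi\|\chi\in E$. Write $f=\chi_0\|\chi_1$ with lists of length at most $n^2$. Both $\langle\chi\rangle$ and $\langle\chi_1\rangle$ equal the right side of the last column of $\beta_1$, so $\chi_1\|\chi_1=\chi\|\chi$. Hence $\beta_1$ connects $\chi_0$ to $\chi_1$, and every other child connects $\chi_1$ to itself. Lemma 9 gives a bound independent of $\ell$. ∎

A column is *safe* if it has no absorbing transition, or if its first absorbing transition has payoff at least $\nu$. It is *winning* if it is safe and contains a transition of payoff at least $\nu$. Nonempty prefixes of a safe column are safe. A schedule is *$K$-safe*, or *$K$-winning*, if its columns at positions in $K$ are safe, or winning. It is *initial* if its first left side is $(q_{\rm init})$.

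**Proposition 11 (Backbone).** *We have $K\in W$ if and only if there are initial infinite schedules $\gamma$ and $\beta$ such that:*
1. *$\gamma$ is $K$-winning;*
2. *$\beta$ is $K$-safe and has finite width;*
3. *for infinitely many $i$, there is a finite word $\theta$ such that $\gamma[:i]\;\theta\;\beta[i+|\theta|+1:]$ is a $K$-safe schedule.*

*Proof.* Suppose the conditions hold. By Lemma 9, each schedule in item 3 is realised by a finite sequence of moves $\sigma_i$. Concatenate these sequences. Then repeat the $t$-th move until it has been played at least $t$ times as often as all earlier moves together, and at least once.

Let $N\in K$. If an absorbing transition occurs for $N$, the first one is also the first one within some $\sigma_i$, so its payoff is at least $\nu$. Otherwise, every $\sigma_i$ with $i\ge N$ contains a move with payoff at least $\nu$ for $N$. If this is the $t$-th move, the average after its repetitions is at least $(t\nu-1)/(t+1)$. So the strategy wins for $N$.

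Conversely, let $\pi_1,\pi_2,\dots$ win for all $N\in K$, and put $\gamma[N]=\langle\pi_1[N],\pi_2[N],\dots\rangle$. This schedule is $K$-winning, because there are only finitely many payoffs.

Two paths *meet* at a cut if they are in the same state there. Among the $\pi_t$, choose a maximal family of moves that pairwise meet only finitely often. It has at most $n$ members. Let $k$ be its largest index. By maximality, every $\pi_t$ meets one of $\pi_1,\dots,\pi_k$ infinitely often. Let $\beta$ be the schedule of $\pi_1,\dots,\pi_k$. Its columns are prefixes of those of $\gamma$, so item 2 holds.

Given $i$, choose $\ell>k$ such that $\pi_1,\dots,\pi_\ell$ already produce the columns $\gamma[:i]$. Choose cuts $i<j_\ell<j_{\ell-1}<\dots<j_{k+1}$ such that $\pi_t$ meets one of the first $k$ moves at $j_t$. After $j_t$, let $\pi_t$ follow that move instead.

At each position, the unmodified moves form an initial segment of the sequence, and the others repeat transitions of the first $k$ moves. So each new column is a prefix of the corresponding column of $\gamma$. The new schedule agrees with $\gamma$ up to cut $i$, and with $\beta$ after cut $j_{k+1}$. This proves item 3. ∎

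### 4.2 Certificates as summaries of realisations

The only condition above that is not ω-regular is finite width. Certifying it by the trees of Fact 5 would need far too large a stack. We show that polynomial depth suffices. Put $m=n^3+n$ and $H=n^3+n^2+n$.

**Definition 12.** Let $b\ge1$. A single column is *$b$-certified at level $0$*. A schedule is *$b$-certified at level $h+1$* if it can be written $\beta_1\cdots\beta_\ell$ so that:
- each $\beta_i$ is a concatenation of at most $b$ schedules that are $b$-certified at level $h$;
- there are $\chi_0,\dots,\chi_\ell\in Q^m$ such that each $\beta_i$ connects $\chi_{i-1}$ to $\chi_i$.

For $\ell=1$ the second condition always holds, since a frontier has at most $n^2\le m$ pairs. So a schedule certified at one level is certified at all higher levels.

**Lemma 13.** *For all $b$ and $h$, the schedules that are $b$-certified at level $h$ have bounded width.*

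*Proof.* We use induction on $h$. The $\beta_i$ have bounded width by Lemma 9(2). By Lemma 10, they connect $\chi_{i-1}$ to $\chi_i$ with a bounded number of rows. Lemma 9(1) concludes. ∎

The converse is the core of Theorem 1. Its proof is in Appendix A.

**Lemma 14.** *For every $k$ there is $b$ such that every finite schedule of width at most $k$ is $b$-certified at level $H$.*

### 4.3 Using certificates to recognise the winning region

**Proposition 15.** *There is a counter automaton with $2^{O(n^6\log n)}$ states and $H$ counters that has an infinite run of finite value from an initial state exactly on the infinite schedules of finite width. Its states and transitions can be tested in polynomial space.*

*Proof.* We build automata $\mathcal C_h$ on finite words whose accepting runs of value less than $b$ correspond to $b$-certificates at level $h$. The automaton $\mathcal C_0$ reads one column.

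The automaton $\mathcal C_{h+1}$ guesses the factorisation of Definition 12. It stores $\chi_{i-1}$, $\chi_i$, a state of $\mathcal C_h$, and a guessed frontier of the part of $\beta_i$ read so far, updated by (1). At the end of $\beta_i$, this frontier must be $\chi_{i-1}\|\chi_i$. At the start of each factor of level $h$, it restarts $\mathcal C_h$ and resets the counters of $\mathcal C_h$. At the same step, it resets a new counter if this factor begins some $\beta_i$, and increments that counter otherwise.

Each level adds $O(n^3\log n)$ bits to the state. Take $\mathcal C_H$ and remove the states that cannot reach a final state. Whether a state is removed can be tested in polynomial space.

If $\beta$ has finite width, Lemma 14 gives runs of uniformly bounded value on its prefixes. König's lemma then gives an infinite run of finite value.

Conversely, every prefix of an infinite run of finite value extends to an accepting run, while increasing the value by at most the number of states. By Lemma 13, the prefixes of $\beta$ have bounded width. König's lemma gives a realisation of $\beta$. ∎

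*Proof of Theorem 1.* While reading the wins word of $K$, the automaton guesses $\gamma$ and $\beta$ column by column, and checks the local conditions of Proposition 11. It runs the automaton of Proposition 15 on $\beta$ and requires its counters to be bounded. It guesses the words $\theta$ one after another, and a Büchi condition ensures that infinitely many of them are completed.

Besides the state from Proposition 15, it stores three right sides and $O(H)$ bits. Columns have polynomial size, so the automaton can be output in polynomial space. The lower bound on its size is Proposition 7.

An ωB-automaton has nonempty language exactly when some reachable cycle resets every counter. Such a cycle can be guessed on the fly in the product with the given automaton, so the intersection problem is in PSPACE by Savitch's theorem. It is PSPACE-hard already for $\{0^\omega\}$, by [1]. ∎

## 5 Winning regions in arbitrary arenas

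### 5.1 Shrinking systems

As a play proceeds, the set of sizes compatible with its history shrinks. We isolate the inductive definitions that have this property.

**Definition 16.** A *shrinking system* has finitely many *sorts*, a goal sort $s_0$, and finitely many *rules*. A rule has a head sort $s$, child sorts $s_1,\dots,s_r$ with $r\ge0$, and an ωB-regular relation $L(P,G,S_1,\dots,S_r)$ between subsets of $\mathbb N_{>0}$.

Fix $P$. A *derivation* is a finite tree labelled by pairs (sort, set), with the following property. For each node $(s,K)$ there are a rule with head $s$ and a tuple $(P,G,S_1,\dots,S_r)$ in its relation such that $K\subseteq G$ and the children of the node are the pairs $(s_i,K\cap S_i)$. The root is then said to be *$P$-derivable*.

**Theorem 17.** *The relation "$(s_0,K)$ is $P$-derivable" is effectively ωB-regular.*

The proof is in Appendix B.

### 5.2 From games to shrinking systems

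A vector $\mathcal X=(\mathcal X_v)_{v\in V}$ of families of sets is *admissible* if each family contains $\emptyset$ and is closed under subsets. Admissible vectors form a complete lattice.

For a strategy $\sigma$ and a history $y$, let $K_\sigma(y)$ be the set of sizes in $K$ for which $y$ is consistent with $\sigma$. We call $\sigma$ an *$(N,\mathcal X)$-plan from $(v,K)$* if:
- it wins for $N$ from $v$;
- whenever a history $y$ from $v$ is $N$-consistent and $yv'$ is not, we have $K_\sigma(yv')\in\mathcal X_{v'}$.

Let $\Phi_v(\mathcal X)$ be the family of sets $K$ such that, for every $N\in K$, there is an $(N,\mathcal X)$-plan from $(v,K)$. The operator $\Phi$ is monotone and preserves admissibility. It is also *local*: whether $K\in\Phi_v(\mathcal X)$ depends only on which subsets of $K$ belong to the families $\mathcal X_{v'}$.

**Lemma 18.** *The vector $W=(W_v)_v$ is the greatest fixpoint of $\Phi$.*

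*Proof.* The parity objective is prefix-independent. So a strategy that wins for all of $K$ is an $(N,W)$-plan for each $N\in K$, and $W\subseteq\Phi(W)$.

Now let $\mathcal X\subseteq\Phi(\mathcal X)$ and let $K\in\mathcal X_v$ be nonempty. Follow a plan for $N=\min K$. If the history ceases to be $N$-consistent at a vertex $v'$, the set $K'$ of remaining sizes belongs to $\mathcal X_{v'}$. If $K'$ is nonempty, restart from $(v',K')$.

The true size always belongs to the current set, and each restart increases the minimum of that set. So there are finitely many restarts. After the last one, the play is $N$-consistent with a plan for the current $N$, and is therefore winning. Thus $\mathcal X\subseteq W$. ∎

**Lemma 19.** *If $\mathcal X$ is admissible and its components are ωB-regular, then those of $\Phi(\mathcal X)$ are effectively ωB-regular.*

*Proof.* Take as sorts the pairs $(v,A)$ with $A\subseteq V$, and put
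$$\mathrm{next}(v,A)=\{u\in A\cup\{v\}:\ \mathrm{pr}(u)\text{ is even and }\mathrm{pr}(u)\ge\mathrm{pr}(v)\}.$$
Start from $A_0=\emptyset$ and put $A_{j+1}=\mathrm{next}(v_j,A_j)$ along a history. Then $v_j\in A_j$ exactly when $v_j$ occurred earlier, has even priority, and no larger priority occurred in between. Call such a history *closed*. Every winning play has a closed prefix.

There are two kinds of rules.
- If $v\in A$, the sort $(v,A)$ has a rule with no children and the full relation.
- For each nonempty $U\subseteq V$, the sort $(v,A)$ has a rule with children $(v',\mathrm{next}(v,A))$ for $v'\in U$. Its relation says that there is $\mu\in\Sigma^\omega$ such that, with $S_{v'}=\{M:\mu[:M]\in\Delta(v,v')\}$ for all $v'\in V$,
$$U=\{v':P\subseteq S_{v'}\}\qquad\text{and}\qquad G\cap S_{v'}\in\mathcal X_{v'}\ \text{ for all }v'\notin U.$$

These relations are ωB-regular. We claim that an $(N,\mathcal X)$-plan from $(v,K)$ exists if and only if $((v,\emptyset),K)$ is $\{N\}$-derivable. The lemma then follows from Theorem 17 and closure under $\forall N$.

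Given a plan $\sigma$, cut its tree of $N$-consistent histories at the first closed history of each branch. The result is finite by König's lemma. It is a derivation, with $G=K_\sigma(y)$ at the node $y$.

Given a derivation, move a pointer through it, playing the word $\mu$ of the current node. On reaching a leaf, jump to an ancestor with the same vertex, whose priority is even and maximal on the branch between them. The set of sizes still possible is always included in the set at the pointer, since ancestors carry larger sets. This gives the second condition on plans.

For the first condition, consider an $N$-consistent play. Let $x$ be a node of least depth among those visited infinitely often. Eventually the pointer stays in the subtree of $x$. So $x$ is the target of a jump and has even priority. The pointer leaves the subtree of any other infinitely visited node $x'$ infinitely often. It does so by jumping to a strict ancestor of $x'$ whose priority is at least that of $x'$. By induction on depth, $x$ has the largest priority seen infinitely often. ∎

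For $T\subseteq V$, let $\Phi^T$ return the family of all sets at vertices of $T$, and agree with $\Phi$ elsewhere. Let $W^T$ be its greatest fixpoint.

**Lemma 20.** *If $v\notin T$, then $W^T_v=\Phi_v(W^{T\cup\{v\}})$.*

*Proof.* The inclusion from left to right follows from $W^T\subseteq W^{T\cup\{v\}}$. Conversely, let $K\in\Phi_v(W^{T\cup\{v\}})$. Let $\mathcal Y$ be obtained from $W^{T\cup\{v\}}$ by keeping only subsets of $K$.

We have $\mathcal Y\subseteq\Phi^T(\mathcal Y)$. This is trivial at vertices of $T$, and follows from locality outside $T\cup\{v\}$. At $v$ it follows from locality too, because every subset of $K$ belongs to $\Phi_v(W^{T\cup\{v\}})$. Hence $K\in\mathcal Y_v\subseteq W^T_v$. ∎

*Proof of Theorem 2(1).* The vector $W^V$ is trivial. Lemmas 19 and 20 give ωB-automata for all $W^T$, by downward induction on $T$. By Lemma 18, $W^\emptyset=W$. ∎

*Proof of Corollary 3.* The intersection and inclusion questions follow from Fact 4. For ω-regularity we use a standard argument (compare [15]). Let $W'\supseteq W$ be the ω-regular language obtained by dropping the finite-value requirement from the automaton for $W$. An ultimately periodic word of $W'$ has an ultimately periodic run that resets every counter infinitely often, and such a run has finite value. So $W$ and $W'$ contain the same ultimately periodic words. Hence $W$ is ω-regular if and only if $W'\subseteq W$. ∎

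### 5.3 Every ωB-regular language is a winning region

*Proof of Theorem 2(2).* Let $\mathcal D$ be an ωB-automaton for $L$. By adding a useless looping initial state if needed, assume that it has an infinite run from an initial state.

Size $1$ is called the *anchor*. The other sizes are divided into consecutive blocks. Block $i$ contains a size $(i,a)$ for each letter $a$, and sizes $\mathrm{inc}(i,c)$ and $\mathrm{rst}(i,c)$ for each counter $c$. The word $h(a)$ has a $1$ at the place of $a$ and zeros elsewhere.

The vertices are an initial vertex, a looping vertex, the target and a sink. At the first two, a move labels each size by −, ✓ or ✗, which lead respectively to the looping vertex, the target and the sink. Each of the two sets of moves below is the set of label sequences of the infinite paths of a finite graph. It is implemented by letting letters choose edges, with surplus letters duplicating an edge.

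At the initial vertex, a move chooses an infinite run $t_1t_2\cdots$ of $\mathcal D$ from an initial state. It labels:
- the anchor by −;
- $(i,a)$ by ✗ if $t_i$ reads $a$, and by ✓ otherwise;
- $\mathrm{inc}(i,c)$ by − if $t_i$ increments $c$, and by ✓ otherwise;
- $\mathrm{rst}(i,c)$ by ✓ if $t_i$ resets $c$, and by − otherwise.

For the wins word $0\,h(x)$, this move avoids losing exactly when the run reads $x$.

At the looping vertex, the following moves are allowed, with all unspecified labels equal to −.
1. Put ✓ on one size $\mathrm{rst}(i,c)$ and ✗ on $\mathrm{rst}(i+1,c)$, or do nothing.
2. For one counter $c$, put ✓ on any sizes $\mathrm{inc}(\cdot,c)$ and ✗ on any other sizes $\mathrm{inc}(\cdot,c)$ or $\mathrm{rst}(\cdot,c)$, subject to one constraint. After a ✓, all later sizes $\mathrm{inc}(\cdot,c)$ receive ✗ until some $\mathrm{rst}(\cdot,c)$ receives ✗.
3. Put ✓ on the anchor and ✗ on all sizes $\mathrm{inc}(\cdot,\cdot)$.

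The sizes $\mathrm{rst}(\cdot,c)$ can all be won if and only if the run resets $c$ infinitely often. The sizes $\mathrm{rst}(\cdot,c)$ that are already won divide the integers into *stretches*. Without losing, a move of type 2 can win the last remaining increment of $c$ in every stretch, and no other.

If the run is accepting with value $k$, play $k$ moves of type 2 for each counter, then the move of type 3, and then moves of type 1. This wins every size.

Conversely, suppose a strategy wins. Then its run resets every counter infinitely often. The anchor is won after some number $j$ of moves, and all increments must have been won before. During these moves only finitely many stretches are subdivided. All the others contain at most $j$ increments, so the run has finite value. ∎

The initial vertex cannot be omitted. The proof of Proposition 11 shows that $K$ is winning in a population game exactly when, for every $i$, there is $k$ such that some $k$ moves have a $K$-safe schedule that is $K$-winning up to position $i$. For fixed $i$ and $k$ this is a closed condition, by compactness. So these regions are $\mathbf\Pi^0_3$, whereas some ωB-regular languages are $\mathbf\Sigma^0_3$-complete [11].

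## 6 Conclusion and discussion

The winning region of a population game can be computed in polynomial space, the same resource that is needed to test the single word $0^\omega$. Over arbitrary arenas, winning regions are the ωB-regular languages, up to a block code.

Some quantitative questions remain. There is a gap between $2^{\Omega(n)}$ and $2^{O(n^6\log n)}$ in Theorem 1. Our construction for arbitrary arenas is non-elementary, and we make no claim about its optimality. We have also not determined the exact complexity of inclusion between the regions of two population games.

## A Proof of Lemma 14

Fix a realisation with $k$ rows, and refer to the rows by their indices. Put $D=3k\cdot2^{k^2}$ and $b=6D$.

**Ranks.** Let $I$ be an interval of cuts. Its *meeting graph* joins two rows if they meet at some cut of $I$. A *leader* is a row with no smaller neighbour. Leaders are in distinct states at every cut of $I$, so they can be listed as $1=\tau_1<\dots<\tau_r$ with $r\le n$. Put $\tau_{r+1}=k+1$.

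For $a\le r$, let $\mathcal P_a$ be the set of connected components of the meeting graph restricted to the rows smaller than $\tau_{a+1}$. The least row of a component is a leader, so $|\mathcal P_a|\le n$. Define
$$\mathrm{rank}(I)=(n^2+1)\,r+\sum_{a=1}^r|\mathcal P_a|\ \in\{1,\dots,H\}.$$

Passing to a subinterval can only add leaders. If it adds none, it can only refine the partitions. So subintervals have rank at least $\mathrm{rank}(I)$, with equality exactly when they have the same leaders and partitions as $I$. Call such subintervals *full*.

We prove, by downward induction on the rank, that the nonempty factor delimited by $I$ is $b$-certified at level $H+1-\mathrm{rank}(I)$. This implies the lemma.

**Cutting into groups.** Let $h=H-\mathrm{rank}(I)$. Single columns are certified at level $h$. By induction, so are the nonempty factors delimited by subintervals that are not full.

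Cut $I$ greedily from the left into shortest full intervals containing at least one position, and call them *blocks*. Without its last position, a block is empty or not full. The remainder after the last block is also empty or not full, and we add it to that block. Every block is now full, and is a concatenation of at most three schedules of level $h$.

If there are fewer than $D$ blocks, take $\ell=1$ in Definition 12. Otherwise, form *groups* of between $D$ and $2D$ consecutive blocks. It remains to assign a list $\chi_c\in Q^m$ to every cut $c$, so that a group from $c$ to $c'$ connects $\chi_c$ to $\chi_{c'}$.

**The lists.** Let $\varphi_1^c<\varphi_2^c<\cdots$ be the rows in which a state appears for the first time at cut $c$. Put $\varphi_j^c=k+1$ for the remaining indices $j\le n+1$.

We use the following ordered list of *keys*. For $a=1,\dots,r$ in turn, list the key $(a)$. Follow it by the keys $(a,j,C)$ with $1\le j\le n$ and $C\in\mathcal P_a$, ordered first by $j$ and then by a fixed order on $C$. Assign a row to each key:
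$$\Lambda_c(a)=\tau_a,\qquad \Lambda_c(a,j,C)=\begin{cases}\varphi_j^c&\text{if }\varphi_j^c\in C,\\ \min C&\text{otherwise.}\end{cases}$$
Let $\chi_c$ list the states of these rows at $c$. There are at most $m$ keys, and we repeat the last entry to reach length $m$.

**Two families of paths.** Fix a group $J$ from $c$ to $c'$. It contains $3k$ blocks with the same meeting graph. Name them, from left to right,
$$L_1,\dots,L_k,\ M_1,\dots,M_k,\ R_k,\dots,R_1 .$$
Let $M$ be the interval from the start of $M_1$ to the end of $M_k$.

For a leader $t$, let $J_t=J$, and let $\rho_t$ be row $t$ on $J$. A non-leader $t$ has a neighbour $p(t)<t$ in the common graph. Let $J_t$ extend from a cut of $L_t$ where $t$ meets $p(t)$ to a cut of $R_t$ where they meet again. Let $\rho_t$ follow row $t$ on $J_t$, and $\rho_{p(t)}$ elsewhere.

For a non-leader $t$, we have $M\subseteq J_t\subseteq J_s$ for all $s<t$. Hence $\rho_t$ is a path. By induction, it has the same endpoints as a leader at most $t$.

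Next, let $t,t'$ lie in the same class $C\in\mathcal P_a$. There is a path $[t,t']$ that follows row $t$ to the left of $M$, rows of $C$ inside $M$, and row $t'$ to the right of $M$. Indeed, the blocks are full, so $t$ and $t'$ are joined within $C$ by at most $k-1$ edges of the common graph. The path changes row once in each of the first few blocks $M_i$.

**A new realisation.** At each position, each of these paths *uses* one of the original rows. We list paths so that, at every position, the rows are first used in the order $1,\dots,k$. The list is then a realisation of the group.

We proceed in stages $a=1,\dots,r$. Before stage $a$, all rows smaller than $\tau_a$ have been used at all positions.

First list $\rho_t$ for $t=\tau_a,\dots,\tau_{a+1}-1$. On $J_t$, all rows smaller than $t$ have already been used. Outside $J_t$, the path $\rho_t$ follows a path listed earlier, so it uses nothing new. After this step, all rows up to $\tau_a$ have been used everywhere, and all rows smaller than $\tau_{a+1}$ have been used inside $M$.

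Then perform the following round for $j=1,\dots,n$.

1. For each $C\in\mathcal P_a$ in order, list $[\Lambda_c(a,j,C),\Lambda_{c'}(a,j,C)]$.
2. Take in increasing order the rows $t<\tau_{a+1}$ with $\varphi_j^c<t<\varphi_{j+1}^c$. Such a row meets $\varphi_i^c$ at $c$ for some $i\le j$, so both lie in one class $C\in\mathcal P_a$. List $[t,\Lambda_{c'}(a,i,C)]$.
3. Do the same for the rows between $\varphi_j^{c'}$ and $\varphi_{j+1}^{c'}$, with left and right exchanged.

We check the order of use to the left of $M$; the right is symmetric. Before round $j$, all rows smaller than $\min(\varphi_j^c,\tau_{a+1})$ have been used there. Step 1 uses $\varphi_j^c$ if it is smaller than $\tau_{a+1}$. Otherwise it uses only leaders up to $\tau_a$. Step 2 continues in increasing order. On the left, step 3 uses only rows already used in an execution of step 1. After round $n$, all rows smaller than $\tau_{a+1}$ have therefore been used everywhere, in the right order.

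Finally, consider the endpoints. The path $\rho_{\tau_a}$ has the endpoint pair of the key $(a)$, and step 1 produces the pairs of the keys $(a,j,C)$ in order. Every other path repeats the pair of an earlier key. So the frontier of the new realisation is $\chi_c\|\chi_{c'}$. ∎

## B Proof of Theorem 17

We summarise finite factors of the input by elements of a finite semigroup. We then use factorisation trees to recognise when derivations on the factors combine into one finite derivation.

### B.1 Boards

Let $\mathcal B$ be the disjoint union of the ωB-automata of the rules, with a common nonempty set of counters. A component resets at every step the counters it does not use.

A *label* is a triple $(p,\alpha,q)$, where $p,q$ are states of the same component and $\alpha$ assigns an action to each counter. With the order $\varepsilon<\mathsf i<\mathsf r$, labels compose by
$$(p,\alpha,q)(q,\alpha',q')=(p,\max(\alpha,\alpha'),q').$$
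This gives a label to every nonempty finite run. A label is a *loop* if $p=q$ and $\alpha$ contains no $\mathsf i$. It is a *resetting loop* if moreover all its actions are $\mathsf r$.

A *board* is a set $X$ with a set of *entries* $(\lambda,G,S_1,\dots,S_r)$. Here $\lambda$ is a label, $r$ is the number of children of its rule, and $G,S_i\subseteq X$. The board is *winning* if $(s_0,X)$ has a derivation that uses, in place of the relations of the rules, the entries whose labels start in an initial state.

The product $\mathbf a\mathbf b$ of two boards is defined on the disjoint union of their sets. Each pair of entries with composable labels gives an entry, by composing the labels and taking unions of corresponding sets. The boards $\mathrm{lp}(\mathbf a)$ and $\mathrm{rs}(\mathbf a)$ keep only the entries of $\mathbf a$ labelled by loops and by resetting loops, respectively.

Write $\mathbf a\to\mathbf b$ if there is a map $f:X_{\mathbf b}\to X_{\mathbf a}$ such that the preimage of every entry of $\mathbf a$, with the same label, is an entry of $\mathbf b$. This relation is compatible with the three operations. Taking preimages of a derivation shows that it preserves winning. The following facts are immediate.

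- **(E1)** If $\mathbf a$ is obtained by deleting entries of $\mathbf b$, then $\mathbf a\to\mathbf b$.
- **(E2)** Boards whose labels are all loops commute up to isomorphism, and satisfy $\mathbf a\to\mathbf a\mathbf a$.
- **(E3)** Boards whose labels are all resetting loops satisfy $\mathbf a\mathbf b\to\mathbf a$.

**Lemma 21.** *On finite boards there is a decidable equivalence $\equiv$ of finite index that preserves winning and is compatible with the three operations.*

*Proof.* View a board as the structure with universe $2^X$, the order $\subseteq$, and one relation for the entries of each label. We first show that winning is first-order definable.

Let $\eta$ be a partial map from sorts to subsets of $X$. Let $D_\eta(s,Y)$ say that $(s,Y)$ has a derivation under the following convention: each node whose sort $s'$ is in the domain of $\eta$ is a leaf, needs no entry, and must carry a strict subset of $\eta(s')$. This property is closed under shrinking $Y$. If $s$ is in the domain of $\eta$, it says $Y\subsetneq\eta(s)$. Otherwise we claim that it is equivalent to:

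> for every $Y'\subseteq Y$, there is an entry $(\lambda,G,S_1,\dots,S_r)$, starting in an initial state and belonging to a rule with head $s$, such that $Y'\subseteq G$ and $D_{\eta[s\mapsto Y']}(s_i,Y'\cap S_i)$ holds for all $i$.

If $D_\eta(s,Y)$ holds, take a derivation of $(s,Y')$ of least height. Every other node of sort $s$ in it carries a strict subset of $Y'$. Cutting at the first such nodes gives the displayed condition. Conversely, the displayed condition gives $D_\eta(s,Y')$ for all $Y'\subseteq Y$, by induction on $|Y'|$.

Each use of the claim enlarges the domain of $\eta$. So winning is expressed by a first-order sentence of a computable quantifier rank $d$. Let $\equiv$ be first-order equivalence up to rank $d$.

The operations $\mathrm{lp}$ and $\mathrm{rs}$ only empty some relations. A product has universe $2^X\times2^{X'}$, and its relations are Boolean combinations of relations on the two coordinates. So winning strategies in the Ehrenfeucht–Fraïssé games combine coordinatewise, as in the Feferman–Vaught theorem [9]. ∎

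Let $\preceq$ be the preorder on finite boards generated by $\to$ and $\equiv$. It is compatible with the operations and preserves winning. We never need to compute it.

### B.2 Boards of words

Let $u$ be a factor of the two-track word $(P,K)$. A *run over $u$* is a run of $\mathcal B$, from any state, on a word with the same $P$-track as $u$.

For a set $R$ of runs over $u$, let $[u,R]$ be the following board. Its set $X$ consists of the positions of $u$ that belong to $K$. Each run contributes an entry, made of its label and its tracks $G,S_i$ intersected with $X$. We use this notation for infinite $u$ only when each run is a concatenation of runs labelled by one resetting loop, which is then its label.

Writing $RR'$ for the set of all possible concatenations, we have
$$[u,R]\,[v,R']\cong[uv,RR'].\tag{2}$$
Call $R$ *$k$-small* if it has at most $k$ runs, each of value at most $k$.

**Lemma 22.** *For every $k$ there is $k'$ with the following property. Let $(u_i,R_i)_{i\in I}$ be a nonempty finite or infinite sequence of finite words with $k$-small sets of runs. Assume that all runs are labelled by loops, and by resetting loops if $I$ is infinite. Let $u$ be the concatenation of the $u_i$. Then there are a finite nonempty $I_0\subseteq I$ and a $k'$-small set $R$ of concatenations of these runs such that*
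$$\prod_{i\in I_0}[u_i,R_i]\to[u,R].$$

*Proof.* Number the runs of each $R_i$. The *vector* of a position records whether it belongs to each set of each numbered entry. The *pattern* of $i$ consists of the list of labels and the set of vectors that occur. The number of patterns is bounded in terms of $k$. Let $I_0$ contain one representative of each pattern that occurs.

Choose one run for each representative, all looping on the same state. On each $u_i$, use the run with the number chosen for its representative. These runs concatenate to a run over $u$, whose label is the product of the chosen labels. Its value is at most $2k$, because each piece either resets a given counter or leaves it untouched.

Let $R$ be the set of runs obtained in this way. Its size is bounded in terms of $k$. The required map sends each position to a position of its representative with the same vector. ∎

### B.3 Factorisation trees

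The board of a letter $x$ is $[x,R]$, where $R$ is the set of all transitions over $x$. Let $\mathcal T$ be the set of $\equiv$-classes, called *types*, generated from the boards of letters by the three operations. It is a finite semigroup, and is computable by saturation.

For an idempotent $e$, put $g=e\,\mathrm{lp}(e)\,e$. Define $e^\sharp=g$ if $g$ generates a strictly smaller two-sided ideal than $e$, and $e^\sharp=e$ otherwise. In both cases,
$$g\preceq e^\sharp\preceq g.\tag{3}$$
Indeed, $g\preceq e$ by (E1). If the ideals coincide, then $g\in e\mathcal Te$ lies in the maximal subgroup at $e$. So $e=g^j$ for some $j\ge1$, and $e\preceq ge^{j-1}=g$.

For $b\ge2$, a *$b$-tree* of a word has the letters as leaves, with the types of their boards, and three kinds of inner nodes:
- a *binary* node has two children, and its type is the product of theirs;
- a *short* node has between $3$ and $b$ children of one idempotent type $e$, and has type $e$;
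- a *sharp* node has at least $3$ children of one idempotent type $e$, and has type $e^\sharp$.

The tree is *exact* if every sharp node has more than $b$ children. The next lemma is a version of results of Simon [14] and Colcombet [7].

**Lemma 23.** *For every $b$, each nonempty word has an exact $b$-tree of height at most $H'=|\mathcal T|(9|\mathcal T|+3)$.*

*Proof.* We consider words over $\mathcal T$. Let $z$ be the largest size of an ideal generated by a letter of the word. We prove the bound $z(9|\mathcal T|+3)$ by induction on $z$.

Call a word *bad* if it is a concatenation of $b+1$ words with the same idempotent product $e\ne e^\sharp$. Call it *calm* if it has no bad factor. For a calm word, Fact 5 gives an exact $b$-tree.

Cut the word greedily into shortest non-calm prefixes, leaving a calm remainder. Write each piece as $xv_1\cdots v_{b+1}$, where $v_1\cdots v_{b+1}$ is its shortest bad suffix. Then $x$ and all the $v_j$ are calm. So the piece has an exact tree of height at most $9|\mathcal T|+2$. The type of this tree lies in the ideal of $e^\sharp$, and therefore generates an ideal of size less than $z$.

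Apply the induction hypothesis to the word formed by these types, and attach the remainder with a binary node. ∎

**Lemma 24.**
1. *For every $b$ there is $k$ such that, if $u$ has a $b$-tree of type $t$ and height at most $H'$, then $t\preceq[u,R]$ for some $k$-small $R$.*
2. *For every $k$ there is $b$ such that, if $u$ has an exact $b$-tree of type $t$, then $[u,R]\preceq t$ for every $k$-small $R$.*

*Proof.* Both items are proved by induction on the height. Leaves are immediate, using (E1) for item 2.

(1) For binary and short nodes, apply (2) at most $b$ times. Consider a sharp node with children $u_1,\dots,u_\ell$, where $e\preceq[u_i,R_i]$ for all $i$. Let $R_i'$ consist of the runs of $R_i$ labelled by loops, so that $\mathrm{lp}(e)\preceq[u_i,R_i']$. Lemma 22 applied to the indices $2,\dots,\ell-1$, together with (E2), gives
$$\mathrm{lp}(e)\preceq\mathrm{lp}(e)^{|I_0|}\preceq\prod_{i\in I_0}[u_i,R_i']\preceq[u_2\cdots u_{\ell-1},R],$$
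where the size and values of $R$ are bounded independently of $\ell$. Multiply by the boards of $u_1$ and $u_\ell$, and use (2) and (3).

(2) The restrictions of $R$ to factors are $k$-small; we still denote them by $R$. By (E1) and (2), $[vv',R]\to[v,R][v',R]$. This settles binary and short nodes. It also shows that, below a sharp node whose children have type $e$, every nonempty concatenation $v$ of consecutive children satisfies $[v,R]\preceq e$.

Colour each pair of cuts between children of the sharp node by the list of labels of the runs of $R$ between them. For $b$ large enough in terms of $k$, Ramsey's theorem gives $k+2$ cuts whose pairs all have the same colour. Each label in this colour has equal endpoints. None contains $\mathsf i$, since the corresponding run would then have value at least $k+1$.

The factor $v$ between two of these cuts therefore satisfies $[v,R]=\mathrm{lp}([v,R])\preceq\mathrm{lp}(e)$. The factors before and after it are nonempty, and their boards are below $e$. Hence $[u,R]\preceq e\,\mathrm{lp}(e)\,e\preceq e^\sharp$. ∎

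### B.4 Infinite words

We claim that $(s_0,K)$ is $P$-derivable if and only if there are a type $t$, a nonempty set $E\subseteq\mathcal T$, an integer $b$, and a factorisation $u_0u_1\cdots$ of $(P,K)$ into nonempty finite words such that:

- the type $t\cdot\prod_{e\in E}\mathrm{rs}(e)$ is winning;
- $u_0$ has a $b$-tree of type $t$, each other $u_i$ has a $b$-tree of some type $e_i\in E$, and all these trees have height at most $H'$.

An ωB-automaton can check this condition. It guesses $t$, $E$ and the trees, keeping a stack of at most $H'$ open nodes. One counter per depth counts the children of the current short node. That counter is reset when the node ends, and all counters are reset between two factors $u_i$. So the claim proves the theorem.

Suppose the condition holds. Lemma 24(1) gives uniformly small sets of runs with $t\preceq[u_0,R_0]$ and $\mathrm{rs}(e_i)\preceq[u_i,R_i']$ for $i\ge1$, where $R_i'$ contains only resetting loops. By (E2), (E3) and Lemma 22,
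$$\prod_{e\in E}\mathrm{rs}(e)\preceq\prod_{i\in I_0}\mathrm{rs}(e_i)\preceq\prod_{i\in I_0}[u_i,R_i']\to[u_1u_2\cdots,R].$$
So the board $[u_0,R_0][u_1u_2\cdots,R]$ is winning. Its entries that start in an initial state come from accepting runs of $\mathcal B$. Hence $(s_0,K)$ is $P$-derivable.

Conversely, a derivation uses a finite set $R$ of accepting runs, and this set is $k$-small for some $k$. Choose infinitely many positive cuts at which the runs have the same vector of states, and between which every run resets every counter. They define $u_0,u_1,\dots$.

Take $b$ from Lemma 24(2), and exact $b$-trees from Lemma 23. Let their types be $t,e_1,e_2,\dots$, and put $E=\{e_i:i\ge1\}$. Choose $j$ such that $E=\{e_1,\dots,e_j\}$. Restricting the derivation to a prefix shows that $[u_0\cdots u_j,R]$ is winning. For $i\ge1$, all restrictions of the runs to $u_i$ are resetting loops, so
$$[u_0\cdots u_j,R]\preceq t\cdot\prod_{i=1}^j\mathrm{rs}(e_i)\preceq t\cdot\prod_{e\in E}\mathrm{rs}(e).$$
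The last type is therefore winning, as required. ∎
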